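\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Mean ergodicity and power boundedness of composition operators on the Schwartz space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a composition operator on the Schwartz space $\Sw(\R)$ is mean ergodic if and only if it is power bounded, with no restriction on the symbol. This happens exactly when its square is the identity or its iterates converge to zero, and we characterize the corresponding symbols. In particular we answer a question of Fern\'andez, Galbis and Jord\'a. The equivalence fails on $\Sw(\R^d)$ for every $d\geq 2$, even for real analytic diffeomorphisms, but it holds for two large classes of polynomial maps.
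\end{abstract}

\section{Introduction and notation}

This paper deals with the ergodic behavior of the operators $C_\varphi f=f\circ\varphi$ on the Schwartz space $\Sw(\R^d)$. A smooth map $\varphi:\R^d\to\R^d$ is called a \emph{symbol} when $C_\varphi$ acts continuously on this space. An operator $T$ on a Fr\'echet space is \emph{power bounded} if the sequence $(T^n)_n$ is equicontinuous. It is \emph{Ces\`aro bounded} if the means
$$M_n=\frac1n\sum_{k=0}^{n-1}T^k$$
are equicontinuous, and \emph{mean ergodic} if they converge in the strong operator topology. Averaging over $1\leq k\leq n$ leads to the same notions. Mean ergodic operators are Ces\`aro bounded by the Banach--Steinhaus theorem. On a Fr\'echet Montel space such as $\Sw(\R^d)$, power bounded operators are mean ergodic \cite{abr}. Our concern is the converse.

Fern\'andez, Galbis and Jord\'a obtained the converse on $\Sw(\R)$ for polynomial symbols: in degree at least two, both properties mean that the degree is even and there are no fixed points \cite[Theorem 3.11]{fgj}. They also obtained it for decreasing symbols and for some increasing ones, and they left open whether $\varphi(x)=x+e^{-x^2}$ gives a mean ergodic operator. The polynomial theorem has since been enlarged by further equivalent conditions. The same authors added $\sigma(C_\varphi)=\{0\}$ in \cite{fgj2}. Asensio, Jord\'a and Kalmes added Ces\`aro boundedness and conditions on weighted operators in \cite[Theorem 5.10]{ajk}, as amended in \cite{err}. Related questions on other spaces of smooth functions are treated in \cite{ajm,ks}, and shadowing and expansivity on $\Sw(\R)$ in \cite{hr}. For the space of real analytic functions, Bonet and Doma\'nski \cite{bd} proved the equivalence for all symbols. To our knowledge, the problem for general symbols on the Schwartz space has remained open.

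We solve it in every dimension. In Section 2 we show that the symbol of a Ces\`aro bounded composition operator on $\Sw(\R)$ either is an involution, or is not surjective and has no fixed points. This settles the question on $x+e^{-x^2}$. Section 3 contains the main result, Theorem \ref{main}: for \emph{every} symbol on $\R$, power boundedness, mean ergodicity and Ces\`aro boundedness are equivalent. The theorem also describes these symbols by a condition on $\varphi$ itself and a bound on the first derivative of its iterates. The criterion for power boundedness in \cite[Proposition 3.9]{fgj} involves all the derivatives of all the iterates. The difficulty comes from orbits that escape more slowly than any power of $n$. We handle them by comparing the means of $f$ and of $f^2$, which yields an exact formula for $\varphi(x)-x$.

In Section 4 we construct a mean ergodic composition operator on $\Sw(\R^d)$, $d\geq2$, which is not power bounded (Theorem \ref{counter}). We also extend the polynomial theorem of \cite{fgj} to several variables (Theorem \ref{poly}).

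\medskip
We write $\br{x}=1+|x|$ and use the seminorms
$$\pi_m(f)=\sup_{x}\max_{|\gamma|\leq m}\br{x}^m|\partial^\gamma f(x)|,$$
which satisfy $\pi_m(f(\cdot-y))\leq\br{y}^m\pi_m(f)$. The $n$-th iterate of $\varphi$ is $\varphi_n$, with $\varphi_0=\id$, and $T$ stands for $C_\varphi$. The letters $C,p$ denote positive constants that may change from line to line. They may depend on $\varphi$ and on orders of differentiation, but never on the point or on the number of iterations. We will use the identities
\begin{equation}\label{ident}
T^n=(n+1)M_{n+1}-nM_n,\qquad T^n-I=n(T-I)M_n.
\end{equation}
By the first one, $(T^n/n)_n$ is equicontinuous if $T$ is Ces\`aro bounded.

\begin{thm}[{\cite[Theorem 2.3]{gj}}]\label{symbols}
A smooth function $\varphi:\R\to\R$ is a symbol if and only if for every $j$ there are $C,p$ such that $\br{x}+|\varphi^{(j)}(x)|\leq C\br{\varphi(x)}^p$ on $\R$.
\end{thm}

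In particular, a symbol on $\R$ has limits $\varphi(\pm\infty)\in\{-\infty,+\infty\}$. By the chain rule, the analogous estimates are sufficient in any dimension. For $d=1$, the first assertion of the next lemma is contained in \cite[Proposition 3.9]{fgj}. Translated test functions are used as in part (b) in \cite{err}.

\begin{lem}\label{basic}
Let $\varphi$ be a symbol on $\R^d$.
\begin{itemize}
\item[(a)] Suppose that for every $\gamma$ there are $C,p$ such that $\br{x}+|\partial^\gamma\varphi_n(x)|\leq C\br{\varphi_n(x)}^p$ for all $x,n$. Then $T$ is power bounded. If also $\min_x|\varphi_n(x)|\to\infty$, then $T^nf\to0$ for every $f$.
\item[(b)] If $(T^n/n)_n$ is equicontinuous, then for all $m\in\N$ and $\gamma$ there are $C,p$ such that
$$\br{x}^m+\|D\varphi_n(x)\|^m+|\partial^\gamma\varphi_n(x)|\leq Cn\br{\varphi_n(x)}^p\qquad(x\in\R^d,\ n\geq1).$$
\end{itemize}
\end{lem}
\begin{proof}
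(a) By Fa\`a di Bruno's formula, for each $m$ there are $C,m'$ with
$\pi_m(T^nf)\leq C\pi_{m'}(f)\sup_x\br{\varphi_n(x)}^{-1}$.

(b) Fix a test function $\rho$ equal to $1$ near $0$ and put $y=\varphi_n(x)$. Apply the equicontinuity to $f(t)=(t_i-y_i)^l\rho(t-y)$, whose seminorms grow polynomially in $y$. Let $\psi$ be the $i$-th component of $\varphi_n$. For $l=0$ we have $T^nf(x)=1$. For $l=m$ we have $\partial_k^mT^nf(x)=m!\,(\partial_k\psi(x))^m$. For $l=1$ and $\gamma\neq0$ we have $\partial^\gamma T^nf(x)=\partial^\gamma\psi(x)$.
\end{proof}

\section{Necessary conditions on the symbol}

In this section and the next one, $d=1$. The first lemma rests on the fact that disjoint intervals have summable measures. This idea is familiar from the study of interval diffeomorphisms \cite{ps}; backward orbits are also used in \cite{fgj,hr}.

\begin{lem}\label{backward}
Let $\psi$ be a symbol such that $(C_\psi^n/n)_n$ is equicontinuous.
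\begin{itemize}
\item[(a)] If $\psi(y)>y$, then $\psi(x)>x$ for all $x\leq y$, and $\psi(-\infty)=+\infty$.
\item[(b)] If $\psi(y)<y$, then $\psi(x)<x$ for all $x\geq y$, and $\psi(+\infty)=-\infty$.
\end{itemize}
\end{lem}
\begin{proof}
By symmetry it suffices to prove (a). Let $(a,b)$ be the component of $\{x:\psi(x)>x\}$ that contains $y$. If the conclusion fails, then either $a$ is a fixed point, or $a=-\infty=\psi(-\infty)$. In both cases $\psi(x)\to a$ as $x\downarrow a$. The intermediate value theorem gives points $y=y_0>y_1>\dots>a$ with $\psi(y_{n+1})=y_n$. Take $f\in\Sw(\R)$ with $f(y_0)=1$ and $f(y_1)=0$. Since $\pi_2(f\circ\psi_n)\leq Cn$,
$$1=\int_{y_{n+1}}^{y_n}(f\circ\psi_n)'(x)\,dx\leq Cn\int_{y_{n+1}}^{y_n}\frac{dx}{\br{x}^2}\qquad(n\geq1).$$
Dividing by $n$ and adding, we get $\sum 1/n<\infty$, which is false.
\end{proof}

\begin{proposition}\label{shape}
Let $\varphi$ be a symbol with $\varphi_2\neq\id$. If $(T^n/n)_n$ is equicontinuous, then $\varphi$ is not surjective. If $T$ is Ces\`aro bounded, then moreover $\varphi$ has no fixed points.
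\end{proposition}
\begin{proof}
Replacing $\varphi(x)$ by $-\varphi(-x)$ if necessary, we have $\varphi_2(y)>y$ for some $y$. Lemma \ref{backward} applies to $\varphi_2$ and gives $\varphi_2(-\infty)=+\infty$. Among the four self-maps of $\{-\infty,+\infty\}$, only the constant $+\infty$ has a square with this property. Hence $\varphi(\pm\infty)=+\infty$, and $\varphi$ is bounded below.

Now we apply Lemma \ref{backward} to $\varphi$. Part (b) gives $\varphi(x)\geq x$ everywhere, and part (a) gives $\{x:\varphi(x)>x\}=(-\infty,b)$ for some $b\leq+\infty$. Suppose that $T$ is Ces\`aro bounded and $b$ is finite. Then $\varphi=\id$ on $[b,\infty)$, so $\varphi'(b)=1$. For $x<b$ close to $b$ it follows that $x<\varphi(x)<b$, and thus $\varphi_n(x)\to b$. Take $f\in\Sw(\R)$ with $f(t)=t-b$ near $b$. The functions $(M_nf)''$ are uniformly bounded, so for all small $s>0$,
$$s=\lim_n\big(M_nf(b+s)-2M_nf(b)+M_nf(b-s)\big)\leq Cs^2.$$
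This contradiction shows that $b=+\infty$.
\end{proof}

\begin{corollary}\label{surj}
For a surjective symbol, $C_\varphi$ is mean ergodic if and only if $\varphi_2=\id$. In particular, the identity is the only increasing symbol with a mean ergodic operator, and $C_\varphi$ is not mean ergodic for $\varphi(x)=x+e^{-x^2}$.
\end{corollary}

\section{Characterization of mean ergodicity}

\subsection{Estimates derived from the Ces\`aro means}

It remains to study symbols that are not surjective and have no fixed points. After a conjugation by a map $x\mapsto\pm x+c$, such a symbol satisfies
\begin{equation}\label{normal}
v(x):=\varphi(x)-x>0\quad\text{and}\quad\varphi(x)\geq2\qquad(x\in\R).
\end{equation}
Constants can then be absorbed into powers of $\varphi(x)$, and Theorem \ref{symbols} gives, for each $j$,
\begin{equation}\label{sym}
\br{x}+|v^{(j)}(x)|\leq\varphi(x)^p.
\end{equation}
Note also that $v(x)\leq1$ implies $x\geq1$. Once a point $x$ is fixed, we write $x_k=\varphi_k(x)$ and $v_k=v(x_k)=x_{k+1}-x_k$.

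Fix a real function $h\in\Sw(\R)$ with $h(t)=e^{-t}$ for $t\geq-1$, and put $h_y=h(\cdot-y)$. If $T$ is Ces\`aro bounded, then for every $j$ there is $q_j\geq1$ such that
\begin{equation}\label{means}
\|(M_nh_y)^{(i)}\|_\infty+\|(M_n(h_y^2))^{(i)}\|_\infty\leq R^{q_j}
\end{equation}
whenever $n\geq1$, $0\leq i\leq j$, $R\geq2$ and $|y|\leq R$. The case $n=1$ bounds the derivatives of $h_y$ itself.

\begin{lem}\label{lemA}
Assume \eqref{normal} and let $T$ be Ces\`aro bounded. For every $j\geq1$ there is $p$ such that $|v^{(j)}(y)|\leq\varphi(y)^p\,v(y)$ for all $y\in\R$.
\end{lem}
\begin{proof}
Fix $y$ and put $R=\varphi(y)$, $K=R^{q_2}$ and $\delta=(8K)^{-2}$. If $v(y)>\delta$, the estimate follows from \eqref{sym}. So let $v(y)\leq\delta$. Then $1\leq y\leq R$, and we can choose $n\geq1$ with
$$\delta/2\leq nv(y)\leq\delta.$$
Let $f=h_y$, $F=M_nf$, $G=M_n(f^2)$ and
$$a(x)=\int_0^1F'(x+sv(x))\,ds,\qquad b(x)=\int_0^1G'(x+sv(x))\,ds.$$
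Then $(T-I)F=va$ and $(T-I)G=vb$. By \eqref{ident},
$$T^nf=f+nva,\qquad T^n(f^2)=f^2+nvb.$$
Since $T^n(f^2)=(T^nf)^2$ and $v>0$, we obtain
\begin{equation}\label{key}
nv\,a^2=b-2fa\qquad\text{on }\R.
\end{equation}

We claim that $|a(y)|\geq1/2$. The proof uses the standard argument for Glaeser's inequality \cite{gl}. On $[y-1,\infty)$ the function $f$ decreases and the orbits increase, so $T^nf\leq F\leq f$ there. Hence $g=f-F$ is nonnegative on $[y-1,\infty)$, and
$$g(y)\leq nv(y)|a(y)|\leq K\delta,\qquad\|g''\|_\infty\leq2K.$$
Taylor's formula gives $0\leq g(y\pm\sqrt\delta)\leq2K\delta\pm\sqrt\delta\,g'(y)$. Thus $|g'(y)|\leq2K\sqrt\delta=1/4$. As $f'(y)=-1$, we have $|F'(y)|\geq3/4$. The claim follows because $|a(y)-F'(y)|\leq Kv(y)\leq1/4$.

By \eqref{sym}, \eqref{means} and the chain rule, the derivatives of $a$, $b$ and $f$ at $y$ of order at most $j$ are bounded by $R^p$. Near $y$ we have $nv=(b-2fa)/a^2$ by \eqref{key}. Differentiating $j$ times and using the claim, we get $n|v^{(j)}(y)|\leq R^p$ with a larger $p$. Finally, $1/n\leq128K^2v(y)$.
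\end{proof}

\begin{lem}\label{lemB}
Assume \eqref{normal} and let $T$ be Ces\`aro bounded. There is $p$ such that $|\varphi_n'(x)|\leq\varphi_n(x)^p$ for all $x\in\R$ and $n\geq1$.
\end{lem}
\begin{proof}
Fix $x,n$ and put $R=x_n\geq2$. If $t\leq R$ and $v(t)\leq1$, then $\varphi(t)\leq R^2$. So, by Lemma \ref{lemA}, there is $q\geq q_2$, depending only on $\varphi$, such that $K=R^q$ satisfies
$$|v'(t)|,\ |v''(t)|\leq Kv(t)\qquad\text{whenever }t\leq R\text{ and }v(t)\leq1.$$
Put $\eta=(32K^3R^2)^{-1}$. We proceed in three steps.

\smallskip
(i) \emph{One short step.} Suppose that $k<n$ and $v_k\leq1/(4K)$. Then $v<2v_k$ on $[x_k,x_{k+1}]$. Indeed, at a first point of this interval where $v=2v_k$, the mean value theorem would give $v_k\leq2Kv_k^2\leq v_k/2$. Hence $|v'|,|v''|\leq2Kv_k$ on the interval. Since $v_{k+1}=v(x_k+v_k)$, Taylor's formula yields
\begin{equation}\label{step}
|v_{k+1}-v_k|\leq2Kv_k^2\leq v_k/2,\qquad|v_{k+1}-\varphi'(x_k)v_k|\leq Kv_k^3.
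\end{equation}
Consequently
\begin{equation}\label{dist}
|\varphi'(x_k)|\leq\frac{v_{k+1}}{v_k}\,(1+2Kv_k^2).
\end{equation}

(ii) \emph{A slow orbit stays slow.} Suppose that $l<n$ and $v_l\leq\eta$. We show that
\begin{equation}\label{slow}
v_k\leq8K^2R\,v_l\leq\frac1{4KR}\qquad(l\leq k\leq n).
\end{equation}
Given $k$, choose $m\in\{l,\dots,k\}$ with $v_m$ minimal. We may assume that $N:=k-m\geq1$, since otherwise $v_k\leq v_l$. By minimality, $Nv_m\leq x_k-x_m\leq R$. Let $f=h_{x_k}$ and $F=M_Nf$. From \eqref{ident},
$$(T-I)T^Nf=(T-I)f+N(T-I)^2F.$$
At the point $x_m$, the left side equals $f(x_{k+1})-f(x_k)=e^{-v_k}-1$. On the right side we have $|(T-I)f(x_m)|\leq Kv_m$. Moreover, by \eqref{means} and \eqref{step},
\begin{align*}
|(T-I)^2F(x_m)|&=|F(x_m+v_m+v_{m+1})-2F(x_m+v_m)+F(x_m)|\\
&\leq Kv_m^2+K|v_{m+1}-v_m|\leq3K^2v_m^2.
\end{align*}
Therefore $1-e^{-v_k}\leq4K^2R\,v_m\leq4K^2R\,v_l\leq1/2$. This implies $v_k\leq2(1-e^{-v_k})$, and \eqref{slow} follows.

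\smallskip
(iii) \emph{Conclusion.} Let $l$ be the first index in $\{0,\dots,n-1\}$ with $v_l\leq\eta$, and let $l=n$ if there is none. If $l\geq1$, then $(l-1)\eta\leq x_l-x_1\leq R$. So \eqref{ident} and \eqref{means} give
$$|\varphi_l'(x)|=|(T^lh_{x_l})'(x)|\leq(2l+1)K\leq(2R/\eta+3)K.$$
The resulting bound is trivial for $l=0$. If $l<n$, we use \eqref{dist}, \eqref{slow} and $\sum_{k=l}^{n-1}v_k\leq R$ to get
$$\prod_{k=l}^{n-1}|\varphi'(x_k)|\leq\frac{v_n}{v_l}\exp\Big(2K\sum_{k=l}^{n-1}v_k^2\Big)\leq8K^2R\,e^{1/2}.$$
By the chain rule, $|\varphi_n'(x)|$ is at most a fixed power of $R$.
\end{proof}

\subsection{The equivalence for arbitrary symbols}

\begin{thm}\label{main}
For any symbol $\varphi$ for $\Sw(\R)$, the following are equivalent:
\begin{itemize}
\item[(1)] $C_\varphi$ is power bounded.
\item[(2)] $C_\varphi$ is mean ergodic.
\item[(3)] $C_\varphi$ is Ces\`aro bounded.
\item[(4)] Either $C_\varphi^2=I$, or $C_\varphi^nf\to0$ for every $f\in\Sw(\R)$.
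\item[(5)] Either $\varphi_2=\id$, or $\varphi$ is not surjective, has no fixed points and satisfies:
\begin{itemize}
\item[(A)] for every $j\geq2$ there are $C,p$ such that
$$|\varphi^{(j)}(x)|\leq C\br{\varphi(x)}^p\,|\varphi(x)-x|\qquad(x\in\R);$$
\item[(B)] there are $C,p$ such that
$$|\varphi_n'(x)|\leq C\br{\varphi_n(x)}^p\qquad(x\in\R,\ n\geq1).$$
\end{itemize}
\end{itemize}
\end{thm}
\begin{proof}
Condition (4) implies (1) and (2), and each of these implies (3). All five conditions are invariant under conjugation by $x\mapsto\pm x+c$. So $(3)\Rightarrow(5)$ follows from Proposition \ref{shape} and Lemmas \ref{lemA} and \ref{lemB}.

$(5)\Rightarrow(4)$. We may assume \eqref{normal}, and we check the hypotheses of Lemma \ref{basic}(a). By \eqref{sym}, $\br{x}\leq x_1^p\leq x_n^p$ for $n\geq1$. If $x_n\leq R$, then $(n-1)\min_{[2,R]}v\leq R$. Hence $\min_x\varphi_n(x)\to\infty$.

We prove $|\varphi_n^{(j)}(x)|\leq x_n^p$ by induction on $j$. The case $j=1$ is (B). For $j\geq2$, Fa\`a di Bruno's formula gives
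$$\varphi_{k+1}^{(j)}(x)=\varphi'(x_k)\varphi_k^{(j)}(x)+E_k,$$
where
$$E_k=\sum_{i=2}^j\varphi^{(i)}(x_k)\,B_{j,i}\big(\varphi_k'(x),\dots,\varphi_k^{(j-i+1)}(x)\big)$$
and the $B_{j,i}$ are the Bell polynomials. Since $\varphi_0^{(j)}=0$, we obtain
\begin{equation}\label{variation}
\varphi_n^{(j)}(x)=\sum_{k=0}^{n-1}\varphi_{n-k-1}'(x_{k+1})\,E_k.
\end{equation}
By (A) and the induction hypothesis, $|E_k|\leq x_n^p\,v_k$ for $k<n$. By (B), $|\varphi_{n-k-1}'(x_{k+1})|\leq x_n^p$. Finally, $\sum_{k<n}v_k=x_n-x\leq x_n^p$. This completes the induction.
\end{proof}

For symbols that do not oscillate at infinity, the criterion involves no iterates beyond $\varphi_2$.

\begin{corollary}\label{convex}
Let $\varphi$ be a symbol such that $\varphi'$ is monotonic near $+\infty$ and near $-\infty$. Then $C_\varphi$ is mean ergodic if and only if either $\varphi_2=\id$, or $\varphi$ is not surjective, has no fixed points and satisfies {\rm(A)}.
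\end{corollary}
\begin{proof}
We show that \eqref{normal} implies (B). Since $\varphi(x)>x$, the limit of $\varphi'$ at $+\infty$ is at least $1$. So there is $c\geq2$ such that, on $[c,\infty)$, the function $\varphi'$ is monotonic and either $0<\varphi'\leq1$ or $\varphi'\geq1$. Let $x\geq c$. In the first case $|\varphi_n'(x)|\leq1$. In the second case $v_0\geq v(c)$. Moreover $v_{k+1}/v_k=\varphi'(\xi_k)$ for some $\xi_k\in(x_k,x_{k+1})$, so monotonicity and \eqref{sym} give
$$0<\varphi_n'(x)\leq\max\{\varphi'(x_0),\varphi'(x_{n-1})\}\,\frac{v_{n-1}}{v_0}\leq x_n^p.$$
For arbitrary $x$, fix $N$ with $\varphi_N\geq c$ on $\R$. Each factor $|\varphi'(x_k)|$ with $k<\min\{N,n\}$ is at most $x_n^p$ by \eqref{sym}, and the product of the remaining ones has just been estimated.
\end{proof}

A polynomial of even degree without fixed points satisfies (A), because $|\varphi(x)-x|$ is bounded away from zero. We thus recover \cite[Theorem 3.11]{fgj}. The next example shows that neither (A) nor (B) can be omitted, and that (3) cannot be replaced by the condition $T^nf/n\to0$ for all $f$.

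\begin{example}
Let $\varphi$ be smooth, with $\varphi(x)>x$ on $\R$, $\varphi(x)=-x$ for $x\leq-1$, and $\varphi(x)=x+w(x)$ for $x\geq1$. Each of the following choices gives a symbol.

(a) Let $w(x)=e^{-x^2}$. Then $C_\varphi$ is mean ergodic by Corollary \ref{convex}, in contrast with Corollary \ref{surj}.

(b) Let $w(x)=2\pi+\sin x$. Then (A) holds. Condition (B) fails, since $\varphi_n(2\pi)=2\pi(n+1)$ and $\varphi_n'(2\pi)=2^n$.

(c) Let $w(x)=\exp(-e^x)$. Then (B) holds by the proof of Corollary \ref{convex}. Condition (A) fails, since $w''/w=e^{2x}-e^x$. So $C_\varphi$ is not mean ergodic. However, $|\varphi^{(i)}|\leq C_{i,\varepsilon}v^{1-\varepsilon}$ for $i\geq2$ and $0<\varepsilon<1$, and H\"older's inequality gives $\sum_{k<n}v_k^{1-\varepsilon}\leq n^\varepsilon(x_n-x)^{1-\varepsilon}$. Induction in \eqref{variation} yields $|\varphi_n^{(j)}(x)|\leq C_{j,\varepsilon}n^\varepsilon\br{x_n}^p$. Hence $\pi_m(T^nf)=O(n^\varepsilon)$ for all $f$, $m$ and $\varepsilon>0$.
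\end{example}

\section{Composition operators in several variables}

\subsection{A mean ergodic operator that is not power bounded}

We conjugate a Liouville rotation by maps that commute with its rational approximations. This device is due to Anosov and Katok \cite{ak}. Here the successive conjugacies are placed on different annuli.

\begin{thm}\label{counter}
For every $d\geq2$ there is a real analytic diffeomorphism of $\R^d$ which is a symbol and whose composition operator on $\Sw(\R^d)$ is mean ergodic but not power bounded.
\end{thm}
\begin{proof}
We first construct a smooth example for $d=2$. We use polar coordinates $(r,\theta)$ and denote by $\mathcal R_t$ the rotation of angle $t$.

\smallskip
(i) \emph{The symbol.} Let $q_k=2^{k!}$ and $\alpha=2\pi\sum_{k\geq1}1/q_k$. Then $\alpha/2\pi$ is irrational, and $\alpha=2\pi a_k/q_k+\varepsilon_k$ with $a_k$ odd and $0<\varepsilon_k\leq4\pi q_k^{-k-1}$. In particular,
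\begin{equation}\label{liou}
\sup_kq_k^N\varepsilon_k<\infty\qquad\text{for every }N.
\end{equation}
Fix $\chi\in\mathcal D(-\frac12,\frac12)$ with $0\leq\chi\leq\chi(0)=\frac12$. On the annulus $A_k=\{|r-k|\leq\frac12\}$, $k\geq1$, put
$$H(r,\theta)=\big(r,\ \theta+q_k^{-1}\chi(r-k)\sin(q_k\theta)\big),$$
and let $H=\id$ for $r\leq\frac12$. This is a smooth diffeomorphism of $\R^2$. Define $\Phi_t=H^{-1}\circ\mathcal R_t\circ H$ and $\varphi=\Phi_\alpha$, so that $\varphi_n=\Phi_{n\alpha}$.

Let $G_s(\vartheta)=\vartheta+\chi(s)\sin\vartheta$ and
$$u(s,\vartheta,\tau)=G_s^{-1}\big(G_s(\vartheta)+\tau\big)-\vartheta-\tau.$$
The function $u$ is smooth and $2\pi$-periodic in $\vartheta$ and $\tau$. All its derivatives are bounded, and $u(s,\vartheta,0)=0$.

We now work on $A_k$ and write $q=q_k$, $\varepsilon=\varepsilon_k$, $\beta=2\pi a_k/q_k$. By $|g|_j$ we denote the $C^j$ norm on $A_k$ in the variables $(r,\theta)$. The constants $C_j$ do not depend on $k$. We have
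\begin{equation}\label{flow}
\Phi_t(r,\theta)=\big(r,\ \theta+t+q^{-1}u(r-k,q\theta,qt)\big).
\end{equation}
Thus $\varphi_l(r,\theta)=(r,\theta+l\beta+e_l(r,\theta))$, where $e_l=l\varepsilon+q^{-1}u(r-k,q\theta,ql\varepsilon)$. Since $u(s,\vartheta,0)=0$, it follows from \eqref{liou} that
\begin{equation}\label{error}
|e_l|_j\leq C_j\,q^jl\varepsilon\leq C_j'\,q^{-j}\qquad(0\leq l\leq q).
\end{equation}
For $l=1$ this shows that the Cartesian derivatives of $\varphi$ grow polynomially. As $|\varphi(x)|=|x|$, the map $\varphi$ is a symbol.

\smallskip
(ii) \emph{Mean ergodicity.} Every $f\in\Sw(\R^2)$ is the sum of a radial function, which is fixed by $T$, and a function $g\in\Sw(\R^2)$ with mean zero on each circle centered at the origin. From \eqref{error} and
$$T^lg-g\circ\mathcal R_{l\beta}=e_l\int_0^1\partial_\theta g(r,\theta+l\beta+se_l)\,ds$$
we get, for $0\leq l\leq q$,
$$|T^lg-g\circ\mathcal R_{l\beta}|_j\leq C_jq^{-j}|g|_{j+1},\qquad|T^lg|_j\leq C_j|g|_{j+1}.$$
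Since $a_k$ and $q$ are coprime, the average $\frac1q\sum_{l<q}g\circ\mathcal R_{l\beta}$ retains only the angular Fourier modes of $g$ that are nonzero multiples of $q$. Integrating by parts $j+2$ times, we see that its norm $|\cdot|_j$ is at most $C_jq^{-j}|g|_{2j+2}$. Therefore
$$|M_qg|_j\leq C_jq^{-j}|g|_{2j+2}.$$
On the other hand, \eqref{flow} gives $|T^lF|_j\leq C_jq^j|F|_j$ for every $l\geq0$ and every smooth $F$. For $n=mq+s$ with $0\leq s<q$ we write
$$nM_ng=\sum_{l=0}^{s-1}T^lg+q\sum_{b=0}^{m-1}T^{s+bq}M_qg,$$
and we conclude that $|M_ng|_j\leq C_j|g|_{2j+2}$ for all $n$ and $k$.

The right side decays faster than every power of $k$, and $\varphi$ is a rotation on $r\leq\frac12$. Hence $(M_nf)_n$ is bounded in $\Sw(\R^2)$. By Weyl's equidistribution theorem it converges pointwise to $\frac1{2\pi}\int_0^{2\pi}f\circ\Phi_t\,dt$. The space is Montel, so the convergence holds in $\Sw(\R^2)$.

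\smallskip
(iii) \emph{Failure of power boundedness.} Each seminorm of $f_k=\chi(r-k)e^{i\theta}$ grows polynomially in $k$. If $T$ were power bounded, we would have $|\partial_\theta^2(f_k\circ\Phi_t)|\leq Ck^p$ on the circle $r=k$ for all $t\in\alpha\N$. By density modulo $2\pi$, this would hold for all $t$. For a real function $\Theta$ we have $|\partial_\theta^2e^{i\Theta}|\geq|\partial_\theta^2\Theta|$. So \eqref{flow} with $t=\pi/q_k$ would give
$$q_k\max_\vartheta|\partial_\vartheta^2u(0,\vartheta,\pi)|\leq2Ck^p\qquad(k\geq1).$$
The periodic function $u(0,\cdot,\pi)$ is not constant, as its derivative at $0$ is $G_0'(0)/G_0'(\pi)-1=2$. The maximum is therefore positive, which contradicts $q_k=2^{k!}$.

\smallskip
(iv) \emph{Analyticity and higher dimensions.} Given numbers $\delta_m>0$, Whitney's approximation theorem \cite[Lemma 6]{wh} provides a real analytic map $\widetilde H$ such that $|\partial^\gamma(\widetilde H-H)(x)|<\delta_m$ whenever $m\geq1$, $|\gamma|\leq m$ and $|x|\geq m-1$. If the $\delta_m$ are small enough, then $E=H^{-1}\circ\widetilde H$ satisfies $\|DE-I\|\leq\frac12$, and all the derivatives of $E-\id$ are bounded. So $E$ is a diffeomorphism and $E$, $E^{-1}$ are symbols. The diffeomorphism
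$$\psi=E^{-1}\circ\varphi\circ E=\widetilde H^{-1}\circ\mathcal R_\alpha\circ\widetilde H$$
is real analytic, and $C_\psi$ is similar to $C_\varphi$.

For $d>2$ take $\psi\times\id$ on $\R^2\times\R^{d-2}$. Its Ces\`aro means act on the first two variables, and they commute with differentiation and with multiplication by polynomials in the others. They are therefore equicontinuous. They converge pointwise, hence in $\Sw(\R^d)$. Tensor products show that the operator is not power bounded.
\end{proof}

\subsection{Polynomial symbols}

The diffeomorphism in Theorem \ref{counter} cannot be a polynomial map, as part (a) below shows. For $d=1$, part (b) is \cite[Theorem 3.11]{fgj}.

\begin{thm}\label{poly}
Let $\varphi:\R^d\to\R^d$ be a polynomial symbol.
\begin{itemize}
\item[(a)] Suppose that $\varphi$ is surjective, or that $|\varphi(x)|>|x|$ for all large $|x|$. Then power boundedness, mean ergodicity and Ces\`aro boundedness of $C_\varphi$ are equivalent.
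\item[(b)] If $|\varphi(x)|/|x|\to\infty$ as $|x|\to\infty$, these properties hold if and only if $\varphi$ has no bounded orbit.
\end{itemize}
\end{thm}
\begin{proof}
(a) We assume that $T$ is Ces\`aro bounded and prove that it is power bounded.

Suppose first that $\varphi$ is surjective. By Lemma \ref{basic}(b) with $m=4d$ there is $p\geq1$, which we keep fixed in this case, such that
\begin{equation}\label{subpol}
\br{x}+\|D\varphi_n(x)\|\leq Cn^{1/(4d)}\br{\varphi_n(x)}^p\qquad(x\in\R^d,\ n\geq1).
\end{equation}
Given $y\in\R^d$ and $n,L\geq1$, choose $y_0=y,y_1,\dots,y_L$ with $\varphi_n(y_{i+1})=y_i$. By \eqref{subpol}, these points lie in a ball of radius $B=C(Ln)^{1/(4d)}\br{y}^p$. Hence $|y_i-y_k|\leq CBL^{-1/d}$ for some $i<k$. Let $f=\rho(\cdot-y)$, where $\rho$ is a fixed test function supported in the unit ball with $\rho(0)=1$. Again by \eqref{subpol}, $T^{kn}f$ has Lipschitz constant at most $CB$. For $N=(k-i)n$ we obtain
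$$|f(\varphi_N(y))-1|=|T^{kn}f(y_i)-T^{kn}f(y_k)|\leq C(n/L)^{1/(2d)}\br{y}^{2p}.$$
This is less than $1$ if $L=\lceil C_1n\br{y}^{4dp}\rceil$ with $C_1$ large. Then $|\varphi_N(y)-y|\leq1$ and $n\leq N\leq Ln$. Applying \eqref{subpol} to $\varphi_{N-n}$ at the point $\varphi_n(y)$, we get
$$\br{\varphi_n(y)}\leq C(Ln)^{1/(4d)}\br{y}^p\leq C\sqrt n\,\br{y}^{2p}.$$
If $N=n$, this estimate is immediate.

It follows that the components of all the $\varphi_n$, $n\geq0$, span a finite dimensional space of polynomials. Composition with $\varphi$ acts on this space, and its powers are $O(\sqrt n)$. By the Jordan form they are bounded. Thus $|\partial^\gamma\varphi_n(y)|\leq C\br{y}^{2p}$ for all $\gamma$, $y$ and $n\geq0$. With $N$ as above, we also get
$$\br{y}\leq2\br{\varphi_{N-n}(\varphi_n(y))}\leq C\br{\varphi_n(y)}^{2p},$$
and Lemma \ref{basic}(a) applies.

Suppose now that $|\varphi(x)|>|x|$ for large $|x|$. The function $\min_{|x|=r}|\varphi(x)|-r$ is semialgebraic and eventually positive, so it is asymptotic to a positive multiple of a power of $r$ \cite[Appendix A.2]{ho}. Hence there are $r_0\geq2$ and $q>0$ with $|\varphi(x)|\geq|x|+|x|^{-q}$ for $|x|\geq r_0$. The compact sets $\{|\varphi_n|\leq r_0\}$ decrease to the set $\Lambda$ of points with bounded orbit, and every other orbit tends to infinity.

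We argue as in \cite{fgj,err} to see that $\Lambda=\emptyset$. If $f\in\Sw(\R^d)$ equals $1$ on $|x|\leq r_0$, then the uniformly Lipschitz functions $M_nf$ converge pointwise to the indicator function of $\Lambda$. This function is then continuous, so the compact set $\Lambda$ is empty. By compactness, $|\varphi_N|>r_0$ everywhere for some $N$. Adding the increments of $|\varphi_k(x)|$ for $N\leq k<n$ gives
\begin{equation}\label{time}
n\leq N+|\varphi_n(x)|^{q+1}\qquad(x\in\R^d,\ n\geq1).
\end{equation}
Together with Lemma \ref{basic}(b), this gives the hypothesis of Lemma \ref{basic}(a).

\smallskip
(b) Necessity has just been proved. Conversely, let $\Lambda=\emptyset$. By the same asymptotic property, we can enlarge $r_0$ and find $a>1$ and $c>0$ such that $|\varphi(x)|\geq|x|^a$ and $\|D\varphi(x)\|\leq|x|^c$ for $|x|\geq r_0$. Choose $N$ as before, so that \eqref{time} holds, and write $x_k=\varphi_k(x)$. Then $|x_k|\leq\max\{r_0,|x_n|\}$ for $0\leq k\leq n$, and $|x_k|\leq|x_n|^{a^{k-n}}$ for $N\leq k\leq n$. Therefore
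$$\|D\varphi_n(x)\|\leq\prod_{k=0}^{n-1}\|D\varphi(x_k)\|\leq C\br{x_n}^{cN+c/(a-1)}.$$
For $|\gamma|\geq2$ we have, as in \eqref{variation},
$$\partial^\gamma\varphi_n(x)=\sum_{k=0}^{n-1}D\varphi_{n-k-1}(x_{k+1})E_k.$$
Here $E_k$ is a fixed polynomial in the derivatives of $\varphi$ at $x_k$ and the derivatives of $\varphi_k$ at $x$ of order less than $|\gamma|$. By induction on $|\gamma|$, each term is bounded by $C\br{x_n}^p$. By \eqref{time}, so is the number of terms. Lemma \ref{basic}(a) finishes the proof.
\end{proof}

We do not know whether the conclusion of (a) holds for every polynomial symbol when $d\geq2$.

\end{document}
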